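\documentclass[12pt,a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage{tikz}
\usepackage{float}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\title{Laurent phenomenon algebras of finite type arising from graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fomin and Zelevinsky \cite{FZ} showed that the cluster algebra of a bipartite graph is of finite type precisely when the graph is a Dynkin diagram. In Lam and Pylyavskyy's Laurent phenomenon algebras \cite{LP} the same exchange relations make sense for every graph, and indeed for every symmetrisable generalised Cartan matrix. We classify the finite types in this generality. Besides the Dynkin diagrams they are the odd cycles, which come from M\"obius strips; the line graphs of trees whose branch vertices lie at even distances from one another; and one sporadic graph on six vertices.
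\end{abstract}

\tableofcontents

\section{Introduction}

One of the founding results on cluster algebras is the finite type classification of Fomin and Zelevinsky \cite{FZ}. Attach a variable $x_i$ to each vertex of a connected bipartite graph, and impose the exchange relations
\begin{equation}\label{exchange}
x_ix_i' = p_i+\prod_{j\sim i}x_j .
\end{equation}
Repeated mutation produces finitely many cluster variables if and only if the graph has type $A$, $D$ or $E$. Allowing exponents in \eqref{exchange} brings in the remaining Dynkin diagrams. The graph must be bipartite here, since otherwise these relations do not come from a skew-symmetric matrix and the rules of cluster mutation do not apply.

The Laurent phenomenon (LP) algebras of Lam and Pylyavskyy \cite{LP} are free of this restriction, as their exchange polynomials may be arbitrary irreducible polynomials. Their finite types are much less well understood. They have been classified in rank two \cite{LP}, and Daisey \cite{D3} has determined their exchange polytopes in rank three. In arbitrary rank it is known that linear exchange polynomials always give finite type \cite{LP2,Dlin}. The LP algebra generated by \eqref{exchange} is called the \textit{binomial LP algebra} of the graph. Gastineau and Moreland \cite{GM} proved that it is of finite type for complete graphs.

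These algebras also appear in Wilson's work \cite{W} linking LP algebras to the quasi-cluster algebras of Dupont and Palesi \cite{DP}. He encodes a triangulated non-orientable surface by an \textit{anti-symmetric quiver} on its double cover. The relations \eqref{exchange} belong to the anti-symmetric quivers in which every vertex is a source or a sink, and the odd cycles correspond to M\"obius strips. Since the M\"obius strip is the only non-orientable surface of finite type \cite{DP}, one is led to ask what the Cartan--Killing classification becomes once bipartiteness is dropped. In this paper we give the complete answer. A \textit{diagram} is the Dynkin diagram of an indecomposable symmetrisable generalised Cartan matrix, see Definition \ref{diagram}, and a \textit{branch vertex} is a vertex of valency at least three. \newline

\noindent\textbf{Theorem \ref{main}}. \textit{The LP algebra $\A(\Gamma)$ of a diagram $\Gamma$ is of finite type if and only if $\Gamma$ is one of the following:}
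\begin{enumerate}[label=(\roman*)]
\item \textit{a Dynkin diagram $A_n$, $B_n$, $C_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$;}
\item \textit{a cycle of odd length;}
\item \textit{the line graph of a tree in which any two branch vertices are at even distance;}
\item \textit{a pentagon with one leaf attached.}
\end{enumerate}
\textit{In cases (ii)--(iv) all edges are simple.} \newline

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.65]
\draw (0,0.5)--(0,-0.5)--(0.9,0)--cycle;
\draw (0.9,0)--(1.8,0)--(2.5,0.7)--(3.2,0)--(2.5,-0.7)--(1.8,0)--(4.1,0);
\draw (2.5,0.7)--(2.5,-0.7);
\foreach \x/\y in {0/0.5,0/-0.5,0.9/0,1.8/0,2.5/0.7,2.5/-0.7,3.2/0,4.1/0} \fill (\x,\y) circle (3pt);
\begin{scope}[xshift=6.6cm]
\draw (1.7,0)--(0:0.8)--(72:0.8)--(144:0.8)--(216:0.8)--(288:0.8)--(0:0.8);
\foreach \t in {0,72,144,216,288} \fill (\t:0.8) circle (3pt);
\fill (1.7,0) circle (3pt);
\end{scope}
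\begin{scope}[xshift=12cm]
\draw (0,0.6)--(-1,0)--(0,-0.6)--(1,0)--(0,0.6)--(0,-0.6);
\foreach \x/\y in {0/0.6,0/-0.6,-1/0,1/0} \fill (\x,\y) circle (3pt);
\end{scope}
\begin{scope}[xshift=15.6cm]
\draw (-1,0.6)--(1,-0.6)--(1,0.6)--(-1,-0.6)--cycle;
\foreach \x/\y in {0/0,-1/0.6,-1/-0.6,1/0.6,1/-0.6} \fill (\x,\y) circle (3pt);
\end{scope}
\end{tikzpicture}
\caption{From left to right: a graph of type (iii), the sporadic graph (iv), the diamond and the bowtie. The last two are of infinite type.}
\label{graphs}
\end{figure}

The theorem places the Dynkin diagrams, the M\"obius strips with an odd number of marked points, and the complete graphs in a single list. We rely on \cite{FZ} for bipartite diagrams and on \cite{W} for odd cycles. To our knowledge, the finiteness of (iv), the finiteness of (iii) beyond paths, complete graphs and the smallest ranks, and the completeness of the list are new. Family (iii) is large, as every tree satisfies its condition once each edge has been subdivided. It cannot be obtained by folding cluster algebras of finite or affine type, since the double covers of its members are in general wild.

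The paper is organised as follows. Chapter 2 recalls LP algebras, and Chapter 3 introduces the seeds we study together with the cases already known. Chapter 4 contains the classification. There we first realise two operations on diagrams by mutations, and use them to reduce the graphs we must exclude to the diamond and the bowtie of Figure \ref{graphs}. Next we show that infinite type forces the existence of a degree function which is non-negative on the whole algebra. We rule out such a function for line graphs by a version of the Euclidean algorithm, and for the sporadic graph by a short list of inequalities. In neither case do we need to enumerate the seeds. A graph-theoretic argument then finishes the proof.

\section{Laurent phenomenon algebras}

The material in this chapter is due to Lam and Pylyavskyy \cite{LP}. We work over a field $K$ of characteristic zero, and refer to its non-zero elements as \term{scalars}. Let $\mathcal F$ be a field of rational functions in $n$ variables over $K$.

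A \term{seed} $\Sigma=(\mathbf x,\mathbf F)$ consists of:
\begin{itemize}
\item a \term{cluster} $\mathbf x=\{x_1,\dots,x_n\}$, which freely generates $\mathcal F$ over $K$;
\item irreducible \term{exchange polynomials} $F_1,\dots,F_n\in K[\mathbf x]$, none divisible by a variable, such that $F_i$ does not involve $x_i$.
\end{itemize}

The \term{normalisation} of $F_i$ is $\hat F_i:=F_i/\prod_{k\neq i}x_k^{a_k}$, where $F_k^{a_k}$ is the highest power of $F_k$ dividing $F_i|_{x_k\leftarrow F_k/x}$. Note that $a_k=0$ unless $F_k$ divides $F_i|_{x_k\leftarrow 0}$.

\begin{defn}
The \term{mutation} $\mu_i$ replaces $x_i$ by $x_i':=\hat F_i/x_i$. An exchange polynomial not involving $x_i$ is unchanged. Any other $F_j$ is changed in three steps.
\begin{description}
\item[(Step 1)] Substitute $x_i\leftarrow (\hat F_i|_{x_j\leftarrow0})/x_i'$.
\item[(Step 2)] Remove all factors shared with $\hat F_i|_{x_j\leftarrow0}$.
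\item[(Step 3)] Multiply by a Laurent monomial, so as to obtain a polynomial divisible by no variable.
\end{description}
\end{defn}

The result is again a seed, and mutation is an involution up to scalars. The \term{LP algebra} $\A(\Sigma)$ is the $K$-algebra generated by the \term{cluster variables}, that is, by the members of all clusters reachable from $\Sigma$. We say $\Sigma$ and $\A(\Sigma)$ are of \term{finite type} if there are finitely many cluster variables up to scalars, and of \term{infinite type} otherwise. For the equivalence of this with the definition given in \cite{LP}, see \cite[Theorem 3.1]{DL} and \cite[Section 5]{Dlin}.

\begin{thm}[Theorem 5.1, \cite{LP}]\label{laurent}
Every element of $\A(\Sigma)$ is a Laurent polynomial in every cluster.
\end{thm}

Let $I$ be a set of indices such that each $F_i$ with $i\in I$ involves a variable indexed by $I$. Then $(x_i,F_i)_{i\in I}$ is a seed $\Sigma|_I$ over the field $K(x_j: j\notin I)$, and we say it is obtained by \term{freezing} the other variables. By Gauss's lemma, mutation at an index of $I$ commutes with freezing, up to scalars of the larger field; compare \cite[Proposition 3.7]{LP}. In particular, freezing preserves finite type. Freezing all but two variables, the classification in rank two gives the following test.

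\begin{thm}[Theorem 6.4, \cite{LP}]\label{ranktwo}
If $(\deg_{x_j}F_i)(\deg_{x_i}F_j)\geq4$ for some $i\neq j$, then $\Sigma$ is of infinite type.
\end{thm}

\section{The LP algebra of a diagram}

\begin{defn}\label{diagram}
A \term{diagram} $\Gamma$ is a connected simple graph on vertices $1,\dots,n$, where $n\geq2$, with a pair of positive integers $m_{ij},m_{ji}$ attached to each edge $ij$. We require that $d_im_{ij}=d_jm_{ji}$ for some positive numbers $d_1,\dots,d_n$. An edge is \term{simple} if $m_{ij}=m_{ji}=1$, and \term{multiple} otherwise. A diagram with only simple edges will just be called a \term{graph}.
\end{defn}

The numbers $-m_{ij}$ are thus the non-zero off-diagonal entries of a symmetrisable generalised Cartan matrix.

\begin{defn}
Let $K=\mathbb Q(p_1,\dots,p_n)$ for indeterminates $p_i$. The seed $\Sigma_\Gamma$ has exchange polynomials
$$F_i=p_i+M_i,\qquad\text{where}\quad M_i:=\prod_{j\sim i}x_j^{m_{ij}}.$$
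We write $\A(\Gamma):=\A(\Sigma_\Gamma)$, and say $\Gamma$ is of finite or infinite type when $\Sigma_\Gamma$ is.
\end{defn}

\noindent\textbf{Remark}: Given a graph, draw arrows $i\to\tilde j$ and $j\to\tilde i$ for each edge $ij$. This is an anti-symmetric quiver in the sense of \cite{W}, and apart from the coefficients $p_i$, its seed is $\Sigma_\Gamma$. \newline

We shall use the following two known cases.

\begin{prop}\label{known}
\begin{enumerate}[label=(\alph*)]
\item A bipartite diagram is of finite type if and only if it is a Dynkin diagram.
\item A cycle of odd length, with simple edges, is of finite type.
\end{enumerate}
\end{prop}

\begin{proof}
(a) After inverting the $p_i$ on one side of the bipartition, $\Sigma_\Gamma$ is the seed of a cluster algebra with principal coefficients. For these LP mutation agrees with cluster mutation \cite[Section 4]{LP}, so the claim is the classification of \cite{FZ}.

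(b) By the main theorem of \cite{W}, the cluster variables of the LP algebra of an unpunctured marked surface correspond to its quasi-arcs. A M\"obius strip has finitely many quasi-arcs \cite{DP}. For odd $n$, closing up a zigzag of $n$ triangles gives a triangulated M\"obius strip with exchange polynomials $b_{i-1}b_i+x_{i-1}x_{i+1}$, $i\in\mathbb Z/n$, where the $b_i$ are the boundary variables. As $n$ is odd, the products $b_{i-1}b_i$ are algebraically independent. So this is the seed of the cycle over an extension of $K$, and the extension has no effect on the substitutions and divisions which make up a mutation.
\end{proof}

\subsection*{Computing with binomial seeds.}

Call a seed \term{generic} if each $F_i$ is a binomial, and the $n$ ratios of the two coefficients of these binomials form part of a free generating set of $K$ over $\mathbb Q$. Whether a generic seed is of finite type depends only on its monomials. The seed $\Sigma_\Gamma$ is generic, and freezing preserves genericity. Consequently, \textit{every connected induced subdiagram of a diagram of finite type is of finite type}.

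Borrowing a word from \cite{ACH}, we call an index $i$ \term{mutual} if $F_i$ involves $x_j$ whenever $F_j$ involves $x_i$.

\begin{lem}\label{rule}
Let $F_i$ be a binomial which is not proportional to any other exchange polynomial of its seed. Then:
\begin{enumerate}[label=(\alph*)]
\item $\hat F_i=F_i$.
\item If $F_j|_{x_i\leftarrow0}$ and $F_i|_{x_j\leftarrow0}$ share only monomial factors, then Step 2 may be omitted when $F_j$ is mutated at $i$.
\item If the seed is generic and $i$ is mutual, then the mutation at $i$ is generic.
\end{enumerate}
\end{lem}

\begin{proof}
Each $F_i|_{x_k\leftarrow0}$ is either a monomial or $F_i$ itself, so it is not divisible by $F_k$. This gives (a). The result of Step 1 is congruent to $F_j|_{x_i\leftarrow0}$ modulo $F_i|_{x_j\leftarrow0}$, which gives (b). In (c) every substitution is monomial. So binomials remain binomials, and up to inversion the $j^{th}$ ratio of coefficients is multiplied by a power of the $i^{th}$.
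\end{proof}

\noindent\underline{\textbf{Notation:}} When computing mutations we adopt the following conventions.
\begin{itemize}
\item One letter denotes both a vertex and the variable currently attached to it.
\item Non-zero coefficients are omitted. In particular, freezing a variable amounts to setting it equal to $1$.
\item Mutations are listed in the order in which they are performed.
\end{itemize}

For instance, if $F_c=a+b$ and $F_a=1+bcd$, then $\mu_c$ substitutes $c\leftarrow b/c$ in $F_a$ and turns it into $c+b^2d$. Lemma \ref{rule} applies to every mutation we perform below.

\section{Classifying the diagrams of finite type}

\subsection{Two operations on diagrams.}

We begin with two ways of shrinking a diagram which preserve finite type.

\begin{lem}[Contraction]\label{contraction}
Let $\Gamma$ be a graph of finite type with at least four vertices. Let $x$ be a vertex with exactly two neighbours $a$ and $b$, which are non-adjacent and have no other common neighbour. Then the graph obtained by merging $a$, $x$ and $b$ into one vertex is of finite type.
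\end{lem}

\begin{proof}
Write $F_a=1+xM$ and $F_b=1+xN$. After $\mu_x$ these become $x+M$ and $x+N$. Now apply $\mu_a,\mu_b$. Then $F_x$ becomes $ab+MN$. The polynomial $1+aL$ of any other neighbour of $a$ becomes $a+xL$, and likewise for $b$. It remains to freeze $a$ and $b$.
\end{proof}

\begin{lem}[Pushing leaves]\label{push}
Let $\Gamma$ be a diagram of finite type. Let $L$ be a non-empty set of leaves adjacent to a vertex $c$, and suppose $c$ also has a neighbour outside $L$. Write $F_c=1+M\prod_{l\in L}l^{m_l}$ and $F_l=1+c^{n_l}$. Then we obtain a diagram of finite type by deleting $c$, setting $F_l=1+M^{n_l}$ for $l\in L$, and replacing $c$ by $\prod_{l\in L} l^{m_l}$ in the other exchange polynomials.
\end{lem}

\begin{proof}
Put $N=\prod l^{m_l}$. Mutating at every leaf in $L$ turns $F_c$ into $N+M$. Then $\mu_c$ turns $F_l$ into $c^{n_l}+M^{n_l}$, and turns the polynomial $1+c^kR$ of any other neighbour into $c^k+N^kR$. Now freeze $c$.
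\end{proof}

So two leaves attached to $c$ by simple edges become two non-adjacent copies of $c$. A single leaf attached by a multiple edge takes the place of $c$, and passes its multiplicities on to the other edges at $c$.

\subsection{Obstructions to finite type.}

To leave finite type we must mutate at indices which are not mutual. The next lemma is the only place where we compute with exchange polynomials that are not binomials.

\begin{lem}\label{basic}
The following diagrams are of infinite type:
\begin{enumerate}[label=(\alph*)]
\item the \term{diamond}, formed by two triangles sharing an edge;
\item the \term{bowtie}, formed by two triangles sharing a vertex;
\item the triangle with $F_a=1+bc^m$, $F_b=1+ac^m$, $F_c=1+a^nb^n$, where $mn\in\{2,3\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we reach a seed to which Theorem \ref{ranktwo} applies. The degrees we read off do not depend on the omitted coefficients. \newline

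(a) Let $ab$ be the shared edge.
$$\begin{array}{l|llll}
 & F_a & F_b & F_c & F_d\\ \hline
 & 1+bcd & 1+acd & 1+ab & 1+ab\\
\mu_a & 1+bcd & a+cd & a+b & a+b\\
\mu_c & c+b^2d & c+d & a+b & a+b\\
\mu_b & b^2c+(c+d)^2d & c+d & ab+d & ab+c\\
\text{freeze } b,\ \mu_d & d^3+c^2(1+d)^2 & & 1+d & a+c\\
\mu_c & c^2d^3+(1+d)^2(1+d)^2 & & 1+d & 1+ac
\end{array}$$
Now $F_a$ has degree $4$ in $d$, and $F_d$ has degree $1$ in $a$. \newline

(b) Let the triangles be $abx$ and $cdx$. After $\mu_a,\mu_b$ we have $F_a=b+x^2$, $F_b=a+x$ and $F_x=b+cd$. After $\mu_c,\mu_d$ we have $F_c=d+x^2$, $F_d=c+x$ and $F_x=1+bd$. We continue as follows.
$$\begin{array}{l|llll}
 & F_a & F_b & F_c & F_d\\ \hline
\mu_x,\ \text{freeze } x & b+(1+bd)^2 & 1+a & d+(1+bd)^2 & 1+c\\
\mu_b & b+(b+d)^2 & 1+a & b^2d+(b+(1+a)d)^2 & 1+c\\
\mu_d & bd^2+(bd+1+c)^2 & 1+a & b^2d+(bd+1+a)^2 & 1+c
\end{array}$$
Lemma \ref{rule}(b) applies in the last two rows, because $1+d$ is coprime to $1+a$, and $b+b^2$ is coprime to $1+c$. Now $F_a$ has degree $2$ in $c$, and $F_c$ has degree $2$ in $a$. \newline

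(c) After $\mu_a,\mu_c$ we have
$$F_a=c^m+b^{mn+1},\qquad F_b=c^m+a^{mn-1},\qquad F_c=a^n+b^n.$$
If $mn=3$ then the pair $a,b$ has degrees $4$ and $2$. If $mn=2$ then $\mu_a$ gives $F_b=1+a$ and $F_c=a^n+b^{2n}$. Then $\mu_b$ gives $F_a=1+b^3c^m$ and $F_c=a^nb^{2n}+(1+a)^{2n}$, so the pair $a,c$ has degrees $m$ and $2n$.
\end{proof}

Let $P_{n,k}$ denote the cycle of length $n$ with a tail of $k$ further vertices attached to one of its vertices. The sporadic graph is $P_{5,1}$.

\begin{lem}\label{forbidden}
The following graphs are of infinite type:
\begin{enumerate}[label=(\alph*)]
\item two odd cycles glued along one edge;
\item two triangles joined by a path of even length, possibly zero;
\item a triangle joined by a path of any length, possibly zero, to a vertex carrying two leaves;
\item $P_{5,2}$;
\item $P_{n,1}$ for odd $n\geq7$.
\end{enumerate}
\end{lem}

\begin{proof}
Repeated contraction reduces (a) to the diamond and (b) to the bowtie. In (c), pushing the two leaves shortens the path by one, and once the path has length zero it produces the diamond. \newline

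(d) Label the pentagon $c,x,y,v,u$ in cyclic order, and let the tail be $c\sim w\sim t$. After $\mu_t,\mu_w,\mu_x$ the polynomials which have changed are
$$F_c=wx+ut,\qquad F_w=t+c,\qquad F_t=w+c,\qquad F_y=x+v.$$
We continue as follows.
$$\begin{array}{l|llllll}
 & F_x & F_y & F_v & F_u & F_w & F_t\\ \hline
\mu_c,\ \text{freeze } c & 1+uty & x+v & 1+uy & 1+wxv & 1+u & 1+x\\
\mu_u & u+ty & x+v & u+y & 1+wxv & 1+u & 1+x\\
\mu_x,\ \text{freeze } x & & u+v & u+y & 1+wtyv & 1+u & 1+u\\
\mu_u & & 1+uv & 1+uy & 1+wtyv & 1+u & 1+u
\end{array}$$
This is the triangle $uyv$ with two leaves at $u$, which is of infinite type by (c). \newline

(e) By contraction we may assume $n=7$. Label the cycle $c,x,y,s,r,v,u$, with the leaf $w$ attached to $c$. After $\mu_y,\mu_x,\mu_u$ the polynomials which have changed are
$$F_c=xu+yw,\quad F_x=y+c,\quad F_y=x+cs,\quad F_s=y+r,\quad F_v=u+r.$$
Applying $\mu_c,\mu_r$ and freezing $c$ gives
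\begin{gather*}
F_y=1+us,\quad F_s=1+yr,\quad F_r=1+sv,\quad F_v=1+ru,\\
F_u=1+vyw,\quad F_w=1+ux,\quad F_x=1+w.
\end{gather*}
This is the seed of $P_{5,2}$.
\end{proof}

\subsection{Heights.}

We now turn to proving finiteness. The tools of this subsection are close to known ones, and we claim no originality for them. Degree functions are the tropical valuations of \cite[Section 7]{BFZ}, our use of unique factorisation follows \cite{GLS}, and the leading exponents of Lemma \ref{frozen} appear in \cite[Lemma 3.4]{D3}.

\begin{lem}\label{ufd}
The ring $\A(\Gamma)$ is a unique factorisation domain, its units are the scalars, and every cluster variable is prime in it. An element of $\mathcal F$ lies in $\A(\Gamma)$ as soon as it is a Laurent polynomial in the initial cluster and in each of the $n$ adjacent clusters.
\end{lem}

\begin{proof}
A Laurent monomial in some cluster can only lie in $\A(\Gamma)$ if its exponents are non-negative. Indeed, after mutating at a variable with negative exponent it is no longer a Laurent polynomial, contrary to Theorem \ref{laurent}. Any factor of $1$, or of a cluster variable, is invertible in the corresponding Laurent ring, and so is a scalar times a Laurent monomial. It follows that units are scalars and that cluster variables are irreducible.

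The ring $\mathbb Q[x_1,x_1',\dots,x_n,x_n']$ contains each $p_i=x_ix_i'-M_i$. It therefore has transcendence degree $2n$, and is a polynomial ring. Its localisation $R=K[x_1,x_1',\dots,x_n,x_n']\subseteq\A(\Gamma)$ is a unique factorisation domain. The $x_i$ and $x_i'$ are not units of $R$, so they are pairwise non-associate primes. Suppose $f$ is a Laurent polynomial in the initial and adjacent clusters. Its reduced denominator over $R$ is a monomial in the initial cluster, and the $i^{th}$ adjacent cluster shows that $x_i$ does not occur in it. So $f\in R$. By Theorem \ref{laurent} we conclude that $\A(\Gamma)=R$.
\end{proof}

Fix a cluster $\mathbf x$ and a vector $\delta\in\mathbb R^n$. For a non-zero Laurent polynomial $f$ in $\mathbf x$, let $|f|$ be the largest value of $\langle\delta,m\rangle$ over the exponents $m$ occurring in $f$. Setting $|f/g|=|f|-|g|$ and $|0|=-\infty$, we obtain a \term{degree function} on $\mathcal F$.

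This notion does not depend on the cluster. To see this, let $f=\sum_kf_k\,(x_i')^k$, where the $f_k$ are Laurent polynomials in the variables other than $x_i$. The summands $f_k\hat F_i^kx_i^{-k}$ involve different powers of $x_i$, so $|f|=\max_k(|f_k|+k|x_i'|)$. By induction, \textit{in every cluster the degree of a Laurent polynomial is the largest degree of its monomials}.

\begin{defn}
A \term{height} on $\A(\Gamma)$ is a degree function with $\delta\neq0$, such that $|f|\geq0$ for all non-zero $f\in\A(\Gamma)$.
\end{defn}

\begin{prop}\label{height}
If $\Gamma$ is of infinite type then $\A(\Gamma)$ has a height.
\end{prop}

\begin{proof}
For each cluster variable $z$ choose a cluster containing it. Let $|\cdot|_z$ be the degree function taking the value $-1$ on $z$ and $0$ on the rest of this cluster. If $f\in\A(\Gamma)$ is non-zero and $|f|_z<0$, then $z$ has positive exponent in every term of $f$. So $z$ divides the product of $f$ with a monomial in the other variables, and by Lemma \ref{ufd} it divides $f$. For a fixed $f$ this happens for only finitely many $z$, up to scalars.

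In the initial cluster $|\cdot|_z$ is given by a vector $\delta_z\neq0$. Take an infinite sequence of non-proportional cluster variables along which $\delta_z/\lVert\delta_z\rVert$ converges. The degree of a fixed Laurent polynomial is continuous and positively homogeneous in $\delta$, so the limit defines a height.
\end{proof}

The following converse lets us make use of seeds already known to be of finite type.

\begin{lem}\label{frozen}
Fix a height on $\A(\Gamma)$ and let $\Sigma$ be any seed of $\A(\Gamma)$. If $\Sigma|_I$ is obtained by freezing variables of degree $0$, then $\Sigma|_I$ is of infinite type.
\end{lem}

\begin{proof}
All scalars of $\Sigma|_I$ have degree $0$. Hence its cluster variables have non-negative degree, and $\delta:=(|x_i|)_{i\in I}$ is non-zero. Order $\mathbb Z^I$ by the value of $\langle\delta,\cdot\rangle$, breaking ties lexicographically. Let $g(f)$ be the largest exponent of a Laurent polynomial $f$ in $(x_i)_{i\in I}$, so that $|f|=\langle\delta,g(f)\rangle$, and extend $g$ additively to quotients.

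Suppose $g$ maps a cluster of $\Sigma|_I$ to a basis of $\mathbb Z^I$. Then distinct monomials in this cluster have distinct values of $g$. So when $z$ is mutated to $z'$, the vector $g(z)+g(z')$ is an integer combination of the other basis vectors. By induction every cluster is mapped to a basis, and the cones spanned by adjacent clusters lie on opposite sides of a common facet.

If there were finitely many cones then they would cover $\mathbb R^I$. Otherwise a generic line segment would leave their union through the relative interior of a facet, whose other side is also covered. But all the cones lie in the half-space $\langle\delta,\cdot\rangle\geq0$.
\end{proof}

\subsection{Line graphs of trees.}

\begin{prop}\label{trees}
Let $T$ be a tree with at least two edges, in which any two branch vertices are at even distance. Then its line graph $\Gamma$ is of finite type.
\end{prop}

\begin{proof}
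Colour the vertices of $T$ alternately black and white, so that every branch vertex is black. The variables are indexed by the edges of $T$. For an edge $e$, let $B_e$ be the product of the variables of the other edges at its black end, and define $W_e$ likewise at its white end. The exchange relation reads
\begin{equation}\label{bw}
x_ex_e'=p_e+B_eW_e .
\end{equation}

By Proposition \ref{height} it suffices to derive a contradiction from the existence of a height. Let $\A_0$ be the ring obtained from $\A(\Gamma)$ by inverting all elements of degree $0$. Its non-zero elements still have non-negative degree, and those of degree $0$ are units. Call $\lambda\in\A_0$ a \term{remainder} for $e$ if
$$\lambda\equiv W_e \pmod{x_e\A_0}\qquad\text{and}\qquad|\lambda|<|x_e| .$$

We first make an observation. Let $E$ be a set of edges at a black vertex, and suppose each $f\in E$ has a remainder $\lambda_f$. Put
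$$N_E:=1+\sum_{f\in E}\frac{B_f\lambda_f}{p_f}.$$
For $f\in E$ we have $N_E\equiv1+B_fW_f/p_f\equiv0$ modulo $x_f$. By \eqref{bw}, the variables of two adjacent edges generate the unit ideal. Therefore $N_E$ is divisible in $\A_0$ by $\prod_{f\in E}x_f$.

Now root $T$ at the black end $o$ of an edge whose variable has positive degree. Working up from the leaves, we construct a remainder $\lambda_e$ for every edge $e$. It will depend only on the variables and coefficients of $e$ and of the edges below $e$. If the lower end of $e$ is white, it will not depend on $p_e$. When $|x_e|=0$ the variable $x_e$ is a unit and we take $\lambda_e=0$, so assume $|x_e|>0$. \newline

\noindent\underline{\textbf{Case 1}}: The lower end of $e$ is black. \newline

Let $E$ be the set of other edges at this end, which may be empty. By the observation, $\lambda_e:=-p_eN_E/B_e$ lies in $\A_0$. Modulo $x_e$ we have $N_E\equiv1$, so that $B_e\lambda_e\equiv-p_e\equiv B_eW_e$. As $B_e$ is invertible modulo $x_e$, this gives $\lambda_e\equiv W_e$. Moreover, $x_eB_e=x_fB_f$ for $f\in E$, so
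$$\frac{\lambda_e}{x_e}=-p_e\Bigg(\frac1{x_eB_e}+\sum_{f\in E}\frac{\lambda_f}{p_fx_f}\Bigg).$$
Every term on the right has negative degree, as required. \newline

\noindent\underline{\textbf{Case 2}}: The lower end of $e$ is white. \newline

If this end is a leaf we take $\lambda_e=1$. Otherwise it meets exactly one further edge $f$, so $W_e=x_f$ and $W_f=x_e$. If $|x_f|<|x_e|$ we take $\lambda_e=x_f$. Suppose instead that $|x_f|\geq|x_e|$, and consider
$$y:=\frac{x_e-\lambda_f}{x_f}\in\A_0 .$$
This is non-zero because $\lambda_f$ does not depend on $x_e$. Hence
$$0\leq|y|\leq\max(|x_e|,|\lambda_f|)-|x_f|\leq0 .$$
So $y$ is a unit and $|x_e|=|x_f|$. Then $\lambda_e:=-\lambda_f/y=x_f-x_e/y$ is a remainder for $e$. \newline

Finally, let $E$ be the set of all edges at the root $o$. By the observation, $\A_0$ contains
$$\frac{N_E}{\prod_{f\in E}x_f}=\frac1{\prod_{f\in E}x_f}+\sum_{f\in E}\frac{\lambda_f}{p_fx_f}.$$
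The edges of $E$ have white lower ends, so none of these remainders depends on any $p_f$ with $f\in E$. Viewed as a polynomial in the $p_f^{-1}$, this element has non-zero constant term, and is therefore non-zero. Yet by the choice of $o$ all of its terms have negative degree. This is the desired contradiction.
\end{proof}

In particular $P_{3,1}$ is of finite type, being the line graph of a tree with one branch vertex.

\subsection{The sporadic graph.}

Independence polynomials supply the inequalities that we need.

\begin{lem}\label{independent}
Let $\Gamma$ be a graph, and fix a height on $\A(\Gamma)$. Then every set $S$ of vertices has a maximal independent subset $J$ with
$$\sum_{j\in J}|M_j|-\sum_{i\in S}|x_i|\geq0 .$$
\end{lem}

\begin{proof}
Summing over all independent subsets $J$ of $S$, put
$$Z_S:=\frac1{\prod_{i\in S}x_i}\sum_{J}\prod_{j\in J}\frac{M_j}{p_j}.$$
For $i\in S$, setting $x_i=0$ in the sum leaves only the sets $J$ which contain no neighbour of $i$. What remains is divisible by $1+M_i/p_i$. So $Z_S$ is a Laurent polynomial in each cluster adjacent to the initial one, and $Z_S\in\A(\Gamma)$ by Lemma \ref{ufd}. It is non-zero, so one of its terms has non-negative degree. Since $|M_j|\geq0$, we may take the corresponding set $J$ to be maximal.
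\end{proof}

\begin{prop}\label{sporadic}
The graph $P_{5,1}$ is of finite type.
\end{prop}

\begin{proof}
Suppose there is a height. Label the pentagon $c,x,y,v,u$ in cyclic order, with the leaf $w$ attached to $c$. We first find a cluster variable of degree $0$, and then show that Lemma \ref{frozen} is violated. \newline

\noindent\underline{\textbf{Part 1}}. Here all degrees refer to the initial variables $z$ and to their mutations $z'$. Freezing any one of $x,y,v,u$, before or after mutating at it, leaves the seed of $A_5$ or $D_5$. By Lemma \ref{frozen},
$$|z|>0\quad\text{and}\quad|z'|>0\qquad\text{for }z\in\{x,y,v,u\}.$$
The mutations $\mu_w,\mu_c$ produce a variable of degree $\max(-|w|,|x|+|u|-|c|)$, and freezing it leaves the seed of a pentagon. Therefore $|x|+|u|>|c|$.

Applying Lemma \ref{independent} to the pentagon, one of
$$|w|-|x'|,\quad|w|-|u'|,\quad-|y'|,\quad-|v'|,\quad|c|-|x|-|u|$$
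is non-negative. The last three are negative, so by symmetry we may assume
\begin{equation}\label{first}
|x'|\leq|w|,\qquad\text{or equivalently}\qquad|x|\geq|y|+|w'| .
\end{equation}

We claim that $|u|\leq|c|$. Suppose not. Lemma \ref{independent} for $S=\{u,v\}$ says that $|c|-|u|$ or $|y|-|v|$ is non-negative, so $|y|\geq|v|$. Applied to the whole graph, it says that one of
$$-|x'|,\quad-|u'|,\quad|w'|-|y'|,\quad|w'|-|v'|,\quad|w'|+|c|-|x|-|u|$$
is non-negative. The first two are negative. So are the other three, since
\begin{align*}
|y'|&=|x|+|v|-|y|\geq|w'|+|v|>|w'|,\\
|v'|&=|y|+|u|-|v|\geq|u|>|c|\geq|w'|,\\
|x|+|u|&>|w'|+|c| .
\end{align*}
This proves the claim.

The last variable produced by $\mu_x,\mu_c,\mu_w$ has degree $\max(|u|-|c|,|x'|-|w|)$. By \eqref{first} and the claim, this degree is $0$. Freezing that variable leaves a seed $\Sigma$ with
$$F_x=1+uy,\quad F_v=1+uy,\quad F_y=x+v,\quad F_u=c+xv,\quad F_c=1+u .$$

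\noindent\underline{\textbf{Part 2}}. From now on $|c|,|x|,|y|,|v|,|u|$ are the degrees of the variables of $\Sigma$. As $x$ and $v$ play the same role we may assume $|x|\geq|v|$. Freezing $v$ and mutating at $c$ gives the seed of $A_4$, so $|v|>0$. We perform three sequences of mutations, each starting from $\Sigma$.

\begin{enumerate}
\item After $\mu_x,\mu_v$ we again have $F_y=x+v$, and the new variables have degrees $|u|+|y|-|x|$ and $|u|+|y|-|v|$. Then $\mu_y$ produces a variable of degree $|u|-|v|$. Hence $|u|\geq|v|$.

\item After $\mu_c,\mu_u$ the variable at $u$ has degree $|x|+|v|-|c|$, and both $F_x$ and $F_v$ are $u+y$. Put $m=\max(|x|+|v|-|c|,|y|)$. Next, $\mu_x,\mu_v$ produce variables of degrees $m-|x|$ and $m-|v|$, and restore $F_y=x+v$. Then $\mu_y$ produces a variable of degree
$$m-|v|-|y|=\max(|x|-|c|-|y|,\,-|v|).$$
Since $|v|>0$, we obtain $|x|\geq|c|+|y|$.

\item After $\mu_x$ we have $F_u=cx+v$. Then $\mu_u$ produces a variable of degree $\max(|c|+|y|-|x|,\,|v|-|u|)$, which is $0$ by the previous two items. Freezing it leaves
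$$F_x=1+vy,\quad F_y=1+xv,\quad F_v=1+cxy,\quad F_c=1+v .$$
\end{enumerate}

This is the seed of $P_{3,1}$, which is of finite type, and we have frozen only variables of degree $0$. This contradicts Lemma \ref{frozen}. So there is no height, and Proposition \ref{height} completes the proof.
\end{proof}

\subsection{Proof of the main theorem.}

\begin{thm}\label{main}
The LP algebra $\A(\Gamma)$ of a diagram $\Gamma$ is of finite type if and only if $\Gamma$ is one of the following:
\begin{enumerate}[label=(\roman*)]
\item a Dynkin diagram $A_n$, $B_n$, $C_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$;
\item a cycle of odd length;
\item the line graph of a tree in which any two branch vertices are at even distance;
\item a pentagon with one leaf attached.
\end{enumerate}
In cases (ii)--(iv) all edges are simple.
\end{thm}

\begin{proof}
The listed diagrams are of finite type by Propositions \ref{known}, \ref{trees} and \ref{sporadic}. Conversely, let $\Gamma$ be of finite type. By Proposition \ref{known}(a), every induced cycle of $\Gamma$ has odd length and every induced tree is a Dynkin diagram. So we may assume $\Gamma$ is not a tree. We distinguish three cases. \newline

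\noindent\underline{\textbf{Case 1}}: $\Gamma$ is a graph with an induced cycle $O$ of length at least $5$. \newline

We first show that a vertex $w\notin O$ has at most one neighbour on $O$. If it has exactly two, and these are adjacent, then $O\cup\{w\}$ is excluded by Lemma \ref{forbidden}(a). In any other situation with at least two neighbours, the neighbours cut $O$ into arcs, each of which forms an induced cycle with $w$. These arcs have odd length, so their number is odd and at least three. We can choose two consecutive arcs whose outer ends are non-adjacent. With five or more arcs any two consecutive ones will do, and with three arcs we omit the longest. Together with $w$ they induce a graph excluded by Lemma \ref{forbidden}(a).

If $\Gamma=O$ we are in case (ii). Otherwise some $w\notin O$ has a unique neighbour $c\in O$, and by Lemma \ref{forbidden}(e) the cycle $O$ is a pentagon. Suppose $\Gamma\neq O\cup\{w\}$, and choose a further vertex $t$ adjacent to $O\cup\{w\}$. By Lemma \ref{forbidden}(d) it has a neighbour $c'\in O$. Each possibility is now excluded as follows.
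\begin{itemize}
\item If $t\sim w$ and $c'=c$, then $O\cup\{w,t\}$ contracts to the bowtie.
\item If $t\sim w$ and $c'\neq c$, then $w$, $t$ and the arc of odd length from $c$ to $c'$ form an induced even cycle.
\item If $t\not\sim w$ and $c'\sim c$, then deleting the vertex of $O$ opposite the edge $cc'$ leaves an induced affine diagram $\tilde D_5$.
\item If $t\not\sim w$ and $c'$ is at distance $0$ or $2$ from $c$, then $O\cup\{w,t\}$ contracts to a triangle with two leaves at one vertex. This is excluded by Lemma \ref{forbidden}(c).
\end{itemize}
Hence $\Gamma=P_{5,1}$, which is case (iv). \newline

\noindent\underline{\textbf{Case 2}}: $\Gamma$ is a graph whose induced cycles are all triangles. \newline

The vertices of any cycle are then pairwise adjacent. Indeed, a chord would split a shortest counterexample into two complete graphs, and this chord together with two non-adjacent vertices would form an induced diamond. So the blocks of $\Gamma$, that is, its maximal $2$-connected subgraphs and its bridges, are complete graphs.

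Suppose a vertex $c$ lies in three blocks. Take a shortest path from $c$ to a triangle, and add two neighbours of $c$ from two blocks used by neither the path nor the triangle. This gives an induced subgraph excluded by Lemma \ref{forbidden}(c). So each vertex lies in at most two blocks. Therefore $\Gamma$ is the line graph of a tree $T$, whose inner vertices are the blocks of $\Gamma$.

Suppose two branch vertices of $T$ are at odd distance $d$. The path between them, with two more edges at each end, has as its line graph two triangles joined by a path of length $d-1$. This is excluded by Lemma \ref{forbidden}(b), so we are in case (iii). \newline

\noindent\underline{\textbf{Case 3}}: $\Gamma$ has a multiple edge. \newline

We show that this cannot happen when $\Gamma$ is not a tree. By Theorem \ref{ranktwo} every edge has $m_{ij}m_{ji}\leq3$. So $d_i=d_j$ along a simple edge, while along a multiple edge they differ by a factor of $2$ or $3$.

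If an induced cycle contains one multiple edge, it therefore contains two. If its length is at least $5$, then deleting a suitable vertex leaves a path with two multiple edges, which is not a Dynkin diagram. If it is a triangle, then its three values $d_i$ cannot be distinct, as the extreme ones would differ by a factor of at least $4$. It is then a triangle of the kind excluded by Lemma \ref{basic}(c). An edge lying on a cycle lies on an induced cycle, so we conclude that all multiple edges are bridges.

Delete the multiple edges, and let $H$ be a component of what remains that contains a cycle. It is an induced subgraph, and so is described by Case 1 or Case 2. Some multiple edge joins a vertex $h\in H$ to a vertex $z\notin H$, and $z$ has no other neighbour in $H$.

If $H$ is as in Case 2, take the subdiagram induced by $z$, a triangle of $H$ nearest to $h$, and the shortest path from $h$ to that triangle. Pushing the leaf $z$ repeatedly, as in Lemma \ref{push}, produces a triangle excluded by Lemma \ref{basic}(c). If $H$ is as in Case 1, let $c$ be the vertex of its cycle nearest to $h$. Then $z$, $h$, $c$ and the two neighbours of $c$ on the cycle induce a tree with both a branch vertex and a multiple edge. This is not a Dynkin diagram, and the proof is complete.
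\end{proof}

\subsection{Root lattices and other seeds.}

For a bipartite graph, finite type is equivalent to the positive definiteness of $2I+\mathrm{Adj}$, where $\mathrm{Adj}$ is the adjacency matrix. Theorem \ref{main} shows that one half of this survives for all graphs. In cases (ii) and (iii) this matrix is the Gram matrix of the linearly independent vectors $e_u+e_v$, as $uv$ ranges over the edges of an odd cycle or a tree. These vectors generate root lattices of type $D$ and $A$, respectively. For the sporadic graph the matrix is positive definite of determinant $3$, so the lattice is $E_6$. The other half fails, since the matrices of the diamond and the bowtie are also positive definite.

We have not classified all LP algebras of finite type, nor all those with a binomial seed. The theorem covers the anti-symmetric quivers in which every vertex is a source or a sink. It says nothing about directed graphs, about non-symmetrisable Cartan matrices, or about anti-symmetric quivers which cannot be mutated into this form. Our finiteness proofs are also indirect, and we have not determined the cluster complexes in cases (iii) and (iv).

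\end{document}
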